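# A short proof that Kirchberg algebras have nuclear dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from textbook facts that every Kirchberg algebra $A$ has nuclear dimension one. Excising a pure state places a copy of the finite-rank operators in the ultrapower of $A$. A quasicentral approximate unit in that copy gives a central sequence $h$ such that $a\mapsto ah$ factors through matrix subalgebras of $A$. A central unitary then moves $h$ close to $1-h$. The proof uses no UCT, classification theorem, tensorial absorption or uniqueness theorem for maps.

## 1. Introduction

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra. We write cp for completely positive and cpc for completely positive and contractive. A cp map has *order zero* if it preserves orthogonality of positive elements.

Following Winter and Zacharias [WZ], $\dim_{\rm nuc}A\le d$ means that $\mathrm{id}_A$ is a point-norm limit of compositions
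$$A\longrightarrow F_0\oplus\dots\oplus F_d\longrightarrow A,$$
where the $F_i$ are finite-dimensional, the first map is cpc, and the second is cpc of order zero on each $F_i$.

**Theorem.** *Let $A$ be a Kirchberg algebra, let $\mathcal F\subset A$ be finite, and let $\varepsilon>0$. There are a C\*-subalgebra $B\subset A$ isomorphic to a matrix algebra, a cpc map $\Phi\colon A\to B$, and a unitary $u$ in the minimal unitization of $A$ such that*
$$\|a-\Phi(a)-u\Phi(a)u^*\|<\varepsilon\qquad(a\in\mathcal F).$$
*Consequently $\dim_{\rm nuc}A=1$.*

### Previous proofs

Winter and Zacharias [WZ] obtained the bound 5 under the UCT, and Matui and Sato [MS2] obtained the bound 3 without it; see also [BEMSW]. Enders [En] obtained the value 1 under the UCT when $K_1$ is torsion-free. Ruiz, Sims and Sørensen [RSS] proved that all UCT-Kirchberg algebras have nuclear dimension one, using 2-graph models, Enders' theorem and the Kirchberg–Phillips classification.

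The simplest previous proof I know is that of Bosa, Brown, Sato, Tikuisis, White and Winter [BBSTWW, Theorem G and §9], which also removed the UCT. As summarized in the introduction of [BGSW], it runs as follows.

1. Use Kirchberg's theorem $A\cong A\otimes\mathcal O_\infty$, and fix a positive $h\in\mathcal O_\infty$ with spectrum $[0,1]$.
2. Use Voiculescu's quasidiagonality of cones [Vo] to obtain approximately order zero maps from $A$ to matrix algebras, and embed these algebras in $\mathcal O_\infty$.
3. Prove a uniqueness theorem for order zero maps, by a $2\times2$ matrix trick in a relative commutant.
4. Use it to conjugate the matrix models onto $\mathrm{id}_A\otimes h$ and $\mathrm{id}_A\otimes(1-h)$.

The bound 1 has since been proved for separable nuclear algebras that are $\mathcal O_\infty$-stable [BGSW], and a recent preprint [OA] treats the $\mathcal Z$-stable ones. Both arguments compare a matrix model with the identity through a uniqueness theorem, and both need an absorption theorem to apply to Kirchberg algebras. The recent work [EFS] on extensions takes the construction of [BGSW] as an input.

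### What is new

The contribution is the proof. We do not choose $h$ in advance. Lemma 2 constructs $h$ together with the matrix model, so that the model *equals* $a\mapsto ah$. There are then no two maps to compare, and steps 3 and 4 disappear. So do $\mathcal O_\infty$-absorption, the cone over $A$, and the structure and lifting theory of order zero maps.

The other three lemmas are known, and we prove them in full so that no work is hidden in citations.

- Lemma 1 is the excision of Akemann, Anderson and Pedersen [AAP], in the purely infinite form used by Kirchberg.
- Lemma 3 is the core of Kirchberg's theorem that the central sequence algebra is simple and purely infinite [KP, Proposition 3.4]. That theorem is a step towards $\mathcal O_\infty$-absorption, so the earlier proofs depend on it too. The approximation by a state in our proof follows Kirchberg's method; compare also [MS1].
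- Lemma 4, and its use for $h$ and $1-h$, go back to the proof of [BEMSW, Theorem 3.3]. Our proof uses a cancellation trick of Cuntz [Cu] and a variant of the isometries of Blackadar and Cuntz [BC].

Cutting down by quasicentral approximate units, as we do in Lemma 2, is also the idea behind [Vo]. That lemma is related in spirit to Kirchberg's result that simplicity of the central sequence algebra forces nuclearity [Ki, Theorem 2.12].

## 2. Conventions and standard facts

Until §5, $A$ is a unital Kirchberg algebra. Nuclearity means that $\mathrm{id}_A$ is a point-norm limit of compositions of cp maps $A\to M_k\to A$. Being simple and purely infinite means that $A\ne\mathbb C$ and that every nonzero positive $b\in A$ has an $x\in A$ with $x^*bx=1$ [Rø, Proposition 4.1.1].

Thus, if $b=b^*$ and $f\ge0$ is continuous with $f(b)\neq0$, there is an isometry of the form $f(b)^{1/2}x$. This has two consequences.

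**(a)** If $t\in\operatorname{sp}(b)$ and $\delta>0$, some isometry $v\in A$ satisfies $\|(b-t)v\|\le\delta$. Indeed, take $f$ supported in $[t-\delta,t+\delta]$ with $f(t)>0$.

**(b)** There are isometries $r_1,r_2,\ldots\in A$ with orthogonal ranges. Indeed, some $b$ has two spectral points, so two disjointly supported functions give isometries $r,r'$ with $r^*r'=0$. Put $r_l=(r')^lr$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Put
$$A_\omega=\ell^\infty(A)\big/\{(x_n):\lim\nolimits_\omega\|x_n\|=0\},\qquad D=A_\omega\cap A',$$
where $A\subset A_\omega$ as the constant sequences. Besides basic C\*-algebra theory, we use the following three facts.

**(F1)** If $\varphi$ is a pure state and $L=\{c:\varphi(c^*c)=0\}$, then $\ker\varphi=L+L^*$ [Pe, Proposition 3.13.6].

**(F2)** If $H\ne0$ is a separable Hilbert space and $S\subset B(H)$ is separable, there are positive finite-rank operators $e_n$ of norm one with $\|[e_n,T]\|\to0$ for all $T\in S$. These form a quasicentral approximate unit, chosen in the convex hull of an increasing sequence of nonzero finite-rank projections [Ar, §1].

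**(F3)** Unitaries in $A_\omega$ lift to unitaries in $\ell^\infty(A)$, and \*-homomorphisms $M_k\to A_\omega$ lift to \*-homomorphisms $M_k\to\ell^\infty(A)$. We also use the usual diagonal argument [KR, Lemma 3.1]: if a bounded sequence in $A_\omega$ asymptotically satisfies each of countably many \*-polynomial equations with coefficients in $A_\omega$, then some element of $A_\omega$ satisfies them all exactly.

## 3. The first colour

**Lemma 1.** *Let $C\subset A_\omega$ be a separable C\*-subalgebra containing $1$, and let $\varphi$ be a pure state of $C$. There is an isometry $v\in A_\omega$ with $v^*cv=\varphi(c)1$ for all $c\in C$.*

*Proof.* Let $(c_k)$ be dense in the unit ball of $L=\{c\in C:\varphi(c^*c)=0\}$, and put $b=\sum_k2^{-k}c_k^*c_k$. Since $b\ge0$ and $\varphi(b)=0$, the element $b$ is not invertible. So a positive lift $(b_n)$ satisfies $\lim_\omega\min\operatorname{sp}(b_n)=0$.

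By (a), there are isometries $v_n\in A$ with $\|b_nv_n\|\le\min\operatorname{sp}(b_n)+1/n$. The isometry $v=(v_n)$ satisfies $bv=0$. Hence $c_kv=0$ for all $k$, and so $Lv=0$. By (F1), $c-\varphi(c)1\in L+L^*$, which gives $v^*(c-\varphi(c)1)v=0$. ∎

**Lemma 2.** *There are matrix subalgebras $B_n\subset A$, cpc maps $\Phi_n\colon A\to B_n$, and a positive $h\in D$ with $\operatorname{sp}(h)=[0,1]$ such that*
$$(\Phi_n(a))_n=ah\quad\text{in }A_\omega\qquad(a\in A).\tag{1}$$

*Proof.* **Finite-rank operators in $A_\omega$.** Let $\varphi$ be a pure state of $A$ with GNS triple $(\pi,H,\xi)$, and take $v$ from Lemma 1. Since $(av)^*(bv)=\varphi(a^*b)1$, the formula $V(\pi(a)\xi)=av$ extends to a linear isometry $V\colon H\to A_\omega$ with
$$V(\zeta)^*V(\eta)=\langle\eta,\zeta\rangle1,\qquad aV(\eta)=V(\pi(a)\eta).$$
By the first identity, sending the rank-one operator $\langle\,\cdot\,,\zeta\rangle\eta$ to $V(\eta)V(\zeta)^*$ defines a \*-homomorphism $\iota$ from the finite-rank operators on $H$ into $A_\omega$. It is injective on each matrix subalgebra $B(H_0)$, for $H_0\subset H$ finite-dimensional, so it is isometric. By the second identity,
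$$a\,\iota(T)=\iota(\pi(a)T)\qquad(a\in A,\ T\text{ of finite rank}).\tag{2}$$

**The maps.** Take $e_n$ from (F2) for $S=\pi(A)$. Put $F_n=B(e_nH)$ and define a cpc map $\psi_n\colon A\to F_n$ by $\psi_n(a)=e_n\pi(a)e_n$. By (2),
$$\|\iota\psi_n(a)-a\,\iota\psi_n(1)\|=\|e_n\pi(a)e_n-\pi(a)e_n^2\|\le\|[e_n,\pi(a)]\|.$$

Let $(a_i)$ be dense in $A$. For each $n$, lift $\iota|_{F_n}$ to a sequence of \*-homomorphisms $F_n\to A$. A suitable term $\theta_n$ of this sequence is injective and satisfies
$$\|\theta_n\psi_n(a_i)-a_i\,\theta_n\psi_n(1)\|<\|[e_n,\pi(a_i)]\|+1/n\qquad(i\le n).$$
Put
$$B_n=\theta_n(F_n),\qquad\Phi_n=\theta_n\psi_n,\qquad h=(\Phi_n(1))_n.$$
Then $h$ is positive of norm one, and (1) holds for each $a_i$, hence for all $a$. If $a=a^*$, then (1) shows that $ah$ is self-adjoint, so $ah=ha$. Thus $h\in D$.

**The spectrum.** Let $M$ be the image of $\prod_nB_n$ in $A_\omega$. It contains $Ah$ by (1). Every isometry in $M$ is unitary, because $\|x^*x-1\|=\|xx^*-1\|$ for square matrices.

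Suppose that some $t\in(0,1)$ is not in $\operatorname{sp}(h)$. Put $g(\lambda)=0$ for $\lambda<t$ and $g(\lambda)=1/\lambda$ for $\lambda>t$. Then $q=hg(h)$ is a nonzero projection in $D$, and $a\mapsto aq=(ah)g(h)$ is a \*-homomorphism $A\to M$. It is injective since $A$ is simple. As $r_1$ is not unitary, $r_1q+1_M-q$ is a non-unitary isometry in $M$, a contradiction. Since the spectrum is closed, $\operatorname{sp}(h)=[0,1]$. ∎

## 4. The second colour

The next lemma is the only place where nuclearity is used.

**Lemma 3.** *If $d\in D$ is self-adjoint and $t\in\operatorname{sp}(d)$, there is an isometry $w\in D$ with $dw=tw$.*

*Proof.* Extend the character $f(d)\mapsto f(t)$ of $C^*(1,d)$ to a pure state $\varphi$ of $C^*(A,d)$, and take $v$ from Lemma 1. Then $v^*(d-t)^2v=0$, so $v$ lies in the linear space
$$X=\{x\in A_\omega:dx=tx\}.$$
Since $d$ commutes with $A$, we have $AXA\subset X$. Reindex the isometries $vr_1,vr_2,\ldots\in X$ as $v_{lm}$, with $l,m\in\mathbb N$. They satisfy
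$$v_{lm}^*\,a\,v_{l'm'}=\delta_{ll'}\delta_{mm'}\varphi(a)1\qquad(a\in A).\tag{3}$$

Let $\alpha\colon A\to M_k$ and $\beta\colon M_k\to A$ be cp. We claim that $\beta\alpha$ is a point-norm limit of maps $a\mapsto x^*ax$ with $x\in X$.

Since $A$ is simple, the GNS representation of $\varphi|_A$ is faithful. So the positive functionals
$$[a_{ij}]\longmapsto\sum_{i,j}\varphi(b_i^*a_{ij}b_j)\qquad(b_1,\dots,b_k\in A)$$
detect positivity in $M_k(A)$. By Hahn–Banach, their finite sums are weak\* dense in the cone of positive functionals. Apply this to the positive functional $[a_{ij}]\mapsto\sum_{i,j}\alpha(a_{ij})_{ij}$ and evaluate at $a\otimes e_{ij}$, where the $e_{ij}$ are the matrix units. It follows that $\alpha$ is a pointwise limit of maps of the form
$$\alpha'(a)=\Big[\sum_{l=1}^N\varphi(b_{li}^*ab_{lj})\Big]_{i,j},\qquad b_{lj}\in A.$$

The matrix $[\beta(e_{ij})]\in M_k(A)$ is positive. Writing it as $y^*y$ gives $\beta(e_{ij})=\sum_my_{mi}^*y_{mj}$. Put $x=\sum_{l,m,j}b_{lj}v_{lm}y_{mj}\in X$. By (3),
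$$x^*ax=\sum_{l,m,i,j}\varphi(b_{li}^*ab_{lj})\,y_{mi}^*y_{mj}=\beta(\alpha'(a)).$$
This proves the claim.

By nuclearity and separability, there are therefore $x_n\in X$ with $x_n^*ax_n\to a$ for all $a\in A$. In particular $x_n^*x_n\to1$, and
$$(ax_n-x_na)^*(ax_n-x_na)=x_n^*a^*ax_n-(x_n^*a^*x_n)a-a^*(x_n^*ax_n)+a^*(x_n^*x_n)a\longrightarrow0.$$
By (F3), there is $w\in A_\omega$ with $w^*w=1$ and $dw=tw$ that commutes with a dense sequence in $A$. So $w\in D$. ∎

**Lemma 4.** *If $h,h'\in D$ are self-adjoint with spectrum $[0,1]$, and $\varepsilon>0$, there is a unitary $u\in D$ with $\|uhu^*-h'\|<\varepsilon$.*

*Proof.* Write $[p]$ for the Murray–von Neumann class of a projection over $D$, with addition given by direct sum. Call a nonzero projection $p\in D$ *null* if $[1]+[p]=[1]$.

Any two null projections $p,q$ are equivalent. Indeed, Lemma 3 gives an isometry $w\in D$ with $qw=w$. Then $[q]=[q-ww^*]+[1]$, so $[q]+[p]=[q]$. By symmetry, $[p]+[q]=[p]$.

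Fix $n>2/\varepsilon$. For $1\le j\le n$, put $t_j=(j-\frac12)/n$ and choose a continuous $f_j\colon[0,1]\to[0,1]$ that is $0$ on $[0,t_j]$ and $1$ on $[j/n,1]$. Lemma 3 gives an isometry $w_j\in D$ with $hw_j=t_jw_j$. Then $f_j(h)w_j=0$, so
$$s_j=f_j(h)+w_j\big(1-f_j(h)^2\big)^{1/2}$$
is an isometry in $D$. Put $P_j=s_js_j^*$ and $P_0=1$.

Represent $D$ faithfully and unitally on a Hilbert space, and let $E$ be the spectral measure of $h$. The isometry $s_j$ is the identity on the range of $E[j/n,1]$, and its range lies in that of $E[t_j,1]$. Hence
$$E[j/n,1]\le P_j\le E[t_j,1].\tag{4}$$
In particular, the $P_j$ decrease. Put $p_j=P_j-P_{j+1}$ for $0\le j<n$, and $p_n=P_n$. These projections lie in $D$ and sum to $1$, and $[p_n]=[1]$. For $j<n$, we have $p_j\ge E[j/n,t_{j+1})\ne0$, because $\operatorname{sp}(h)=[0,1]$. Since also $[P_j]=[P_{j+1}]=[1]$, the projection $p_j$ is null.

For $\lambda\in[0,1]$, at least $n\lambda-1$ of the intervals $[j/n,1]$ contain $\lambda$, and at most $n\lambda+1$ of the intervals $[t_j,1]$ do. Summing (4) therefore gives $nh-1\le\sum_{j=1}^nP_j\le nh+1$. Equivalently,
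$$\Big\|h-\sum_{j=0}^n\frac jn\,p_j\Big\|\le\frac1n.$$

Construct $p_0',\dots,p_n'$ from $h'$ in the same way. Then $[p_j]=[p_j']$ for every $j$. The sum of partial isometries implementing these equivalences is a unitary $u\in D$ with $up_ju^*=p_j'$. Thus $\|uhu^*-h'\|\le2/n<\varepsilon$. ∎

## 5. Proof of the theorem

We may assume that $\mathcal F$ consists of contractions.

Suppose first that $A$ is unital. Take $B_n$, $\Phi_n$ and $h$ from Lemma 2. By Lemma 4, there is a unitary $u\in D$ with $\|uhu^*-(1-h)\|<\varepsilon$. Since $u$ commutes with $A$,
$$\|a-ah-u(ah)u^*\|=\|a(1-h-uhu^*)\|<\varepsilon\qquad(a\in\mathcal F).$$
Lift $u$ to a sequence of unitaries $u_n\in A$. By (1),
$$\lim_{n\to\omega}\|a-\Phi_n(a)-u_n\Phi_n(a)u_n^*\|<\varepsilon\qquad(a\in\mathcal F).$$
So $(B_n,\Phi_n,u_n)$ is as required for a suitable $n$.

Now let $A$ be non-unital. Simple purely infinite C\*-algebras have real rank zero [Zh], and hence have approximate units of projections [BP]. Choose a nonzero projection $p$ with $\|a-pap\|<\varepsilon/2$ for $a\in\mathcal F$. Apply the unital case to the Kirchberg algebra $pAp$, the set $p\mathcal Fp$ and the tolerance $\varepsilon/2$, obtaining $(B,\Phi,u)$. Then $B$, the map $a\mapsto\Phi(pap)$ and the unitary $u+1-p$ are as required.

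Finally, given $(B,\Phi,u)$ as in the theorem, consider
$$A\longrightarrow B\oplus B\longrightarrow A,\qquad a\mapsto(\Phi(a),\Phi(a)),\qquad(x,y)\mapsto x+uyu^*.$$
The first map is cpc. The second is a \*-homomorphism, hence cpc of order zero, on each summand. Their composition is within $\varepsilon$ of the identity on $\mathcal F$. Thus $\dim_{\rm nuc}A\le1$.

A separable C\*-algebra of nuclear dimension zero is AF [WZ, Remarks 2.2(iii)], whereas $A$ contains an infinite projection. Hence $\dim_{\rm nuc}A=1$. ∎
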